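\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Pvar}{P_{\mathrm{var}}}
\newcommand{\PGur}{P_{\mathrm{Gur}}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tK}{\widetilde K}
\newcommand{\tL}{\widetilde L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Wells and pressure at infinity in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gouëzel, Schapira and Tapie proved that the geometric, variational and Gurevič pressures at infinity of a Hölder potential on a negatively curved manifold are equal. We give a short proof of their theorem in its full generality. Each of the three quantities is the infimum of the pressures obtained by subtracting a compactly supported function from the potential. The main step is a bound of a Poincaré series by a geometric series. The same bound gives their estimate on escape of mass, and the divergence of strongly positively recurrent potentials.
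\end{abstract}

\section{Introduction}

On a closed negatively curved manifold, the pressure of a Hölder potential can be read from the orbits of the fundamental group, from the invariant measures of the geodesic flow, or from its periodic orbits. This remains true without compactness, but one then wants to know how much of the pressure is carried by trajectories that live near infinity. For the zero potential, Schapira and Tapie~\cite{ST} measured this by a critical exponent at infinity. Gouëzel, Schapira and Tapie~\cite{GST} later attached three pressures at infinity to every potential, and proved that they agree. The purpose of this note is to give a short proof of that theorem.

\medskip
\noindent{\bf Standing assumptions.} {\em As in~\cite{GST}, $\tM$ is a complete simply connected Riemannian manifold whose sectional curvature lies in $[-b^2,-a^2]$, $a>0$, and has bounded first derivative. The group $\Gamma$ is a nonelementary discrete group of isometries of $\tM$, possibly with torsion, and $M=\tM/\Gamma$. A \emph{potential} is a Hölder-continuous function on $T^1M=T^1\tM/\Gamma$. It may be unbounded, and its pressure may be infinite.}

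\medskip
All definitions are recalled in Section~\ref{sec:def}. We start from the equality of the three ordinary pressures: the critical exponent $\delta_\Gamma(F)$, the variational pressure $\Pvar(F)$ and the Gurevič pressure $\PGur(F)$. It is proved in~\cite[Theorems 4.7 and 6.1]{PPS}, after~\cite{Rob,OP} for $F=0$.

\begin{theo}[Roblin, Otal--Peigné, Paulin--Pollicott--Schapira]\label{th:PPS}
If $F$ is a potential with $\delta_\Gamma(F)<+\infty$, then $\delta_\Gamma(F)=\Pvar(F)=\PGur(F)$.
\end{theo}

Each of these pressures has a version at infinity. The exponent $\delta_\Gamma^\infty(F)$ counts single excursions out of a large compact set. The pressures $\Pvar^\infty(F)$ and $\PGur^\infty(F)$ involve the measures and the periodic orbits that give little weight to such a set. Call a \emph{well} any nonnegative potential with compact support, and put
\[
P^*(F)=\inf_{A\text{ well}}\delta_\Gamma(F-A).
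\]
We prove \cite[Theorem 1.2]{GST} in the following form.

\begin{theo}[Gouëzel--Schapira--Tapie]\label{th:main}
For every potential $F$, we have, in $[-\infty,+\infty]$,
\[
\delta_\Gamma^\infty(F)=\Pvar^\infty(F)=\PGur^\infty(F)=P^*(F).
\]
\end{theo}

The difficulty is that a trajectory which spends little time in a compact set may still come back to it very often, whereas an excursion does not come back. In~\cite{GST}, periodic orbits are therefore counted according to the number and the lengths of their excursions. The count is then transferred to measures through a weighted Katok entropy and a connecting lemma, and infinite pressure requires a separate subadditivity argument.

We compare each of the three quantities with $P^*(F)$ instead. Cutting a geodesic at its returns to a compact set costs a fixed multiplicative constant per return, and a deep enough well pays for this constant. The Poincaré series of $F-A$ is then dominated by a convergent geometric series, which gives $\delta_\Gamma^\infty(F)=P^*(F)$. When the pressure is finite, the other two equalities follow from Theorem~\ref{th:PPS} by Markov's inequality. When it is infinite, it suffices to close up one sequence of excursions. Apart from classical facts on negative curvature, the only result quoted in the proof is Theorem~\ref{th:PPS}, which~\cite{GST} uses too. We never count periodic orbits or estimate an entropy.

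\medskip
Several of the ingredients come from earlier work. Wells are used in~\cite[Propositions 4.9 and 6.3]{GST} to prove $\delta_\Gamma^\infty(F)\le\Pvar^\infty(F)$. The identity $P^*(F)=\delta_\Gamma^\infty(F)$ is contained in~\cite[Proposition 7.13]{GST}, where it is deduced from the hard part of the theorem. Our contribution is to prove it directly and to reverse the implication. For countable Markov shifts, Velozo~\cite[Section 3]{Ve24} expresses the periodic orbit pressure at infinity through ordinary pressures of perturbed potentials, and derives the variational principle at infinity from this formula. Iommi, Jordan and Velozo~\cite[Section 4]{IJV} treat suspension flows. Paragraph~\ref{sec:finite} follows their approach. Decomposing a geodesic into bounded pieces and excursions is also the starting point of~\cite[Theorem 5.1]{GST}. Summing over returns is the renewal argument familiar from Markov chains, see~\cite{VJ,Sar}. Other approaches to entropy at infinity can be found in~\cite{Ve17,FSV}.

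\medskip
Sections~\ref{sec:geom} and~\ref{sec:def} contain two classical geometric lemmas and the definitions. Theorem~\ref{th:main} is proved in Sections~\ref{sec:key} and~\ref{sec:other}. Section~\ref{sec:cons}, which is not needed for that proof, recovers Theorems 1.3 and 1.4 of~\cite{GST}.

\section{Geometric preliminaries}\label{sec:geom}

Fix $o\in\tM$ and write $|\gamma|=d(o,\gamma o)$. Let $(g^t)$ be the geodesic flow and $\pi$ the base point projection. We use the distance $d(v,w)=\sup_{|t|\le1}d(\pi g^tv,\pi g^tw)$ on $T^1\tM$, and identify functions on $T^1M$ with their lifts. Hölder continuity of $G$ means that $|G(v)-G(w)|\le C\,d(v,w)^\beta$ whenever $d(v,w)\le1$, for some $C,\beta>0$. The integral of $G$ along the oriented segment $[x,y]$ is written $\int_x^yG$.

Compact sets are always nonempty. If $\tK\subset\tM$ is compact, $K$ denotes its image in $M$, and $K_r$ the closed $r$-neighborhood of $K$. The function $\chi_K(v)=\max(0,1-d(\pi v,K))$ is a well with values in $[0,1]$. It equals $1$ on $T^1K$ and vanishes outside $T^1K_1$.

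We use the following standard facts, see~\cite{Eb,Tu}. The action of $\Gamma$ on its limit set $\Lambda\subset\partial\tM$ is minimal. The nonwandering set $\Omega\subset T^1M$ is the image of the geodesics with both ends in $\Lambda$. Finally, the \emph{convergence property} holds: if $\gamma_n^{\pm1}o\to\xi^\pm\in\partial\tM$, then $\gamma_n\to\xi^+$ uniformly on compact subsets of $\partial\tM\setminus\{\xi^-\}$. We call a compact set $K\subset M$ \emph{admissible} if its interior meets $\pi(\Omega)$.

Periodic orbits $p$ need not be primitive. We write $\ell(p)$ for the length of $p$, $\mu_p$ for the invariant probability measure that it carries, and $\int_pG=\ell(p)\int G\dd\mu_p$.

The next two lemmas are versions of~\cite[Lemma 3.2]{PPS} and~\cite[Lemma 2.6]{PS}. We include their proofs.

\begin{lemm}[Bounded distortion]\label{lem:dist}
Let $G$ be a potential and $\tL\subset\tM$ a compact set. There exists $C$ such that, for all $\gamma,\gamma'\in\Gamma$, $x\in\gamma\tL$ and $y\in\gamma'\tL$,
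\[
\Bigl|\int_x^yG-\int_o^{\gamma^{-1}\gamma'o}G\Bigr|\le C.
\]
\end{lemm}

\begin{proof}
We may assume that $\gamma=\mathrm{id}$ and $o\in\tL$. Let $D$ be the diameter of $\tL$. Moving one endpoint at a time, it suffices to compare two segments with endpoints in $\Gamma\tL$, which share an endpoint and whose other endpoints are at distance at most $D$. Let $c,c'$ be their arclength parametrizations from the common endpoint, and $\ell$ the smaller of their lengths. The lengths differ by at most $D$, so $d(c(\ell),c'(\ell))\le2D$. Comparison with curvature $-a^2$ gives
\[
d(c(t),c'(t))\le \tfrac2a\sinh(aD)\,e^{-a(\ell-t)}\qquad(0\le t\le\ell).
\]
Hence, for some $\tau=\tau(a,D)\ge1$, the tangent vectors at time $t\in[1,\ell-\tau]$ are at distance at most $e^{-a(\ell-\tau-t)}$, and so are their opposites. By Hölder continuity, these times contribute a bounded amount to the difference of the integrals. The remaining pieces have bounded length and lie at bounded distance from $\Gamma\tL$, where $G$ is bounded.
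\end{proof}

\begin{lemm}[Closing]\label{lem:closing}
Let $K$ be admissible, and let $\gamma_n\in\Gamma$ satisfy $|\gamma_n|\to\infty$. Along a subsequence, there are periodic orbits $p_n$ meeting $T^1K$ such that, for every potential $G$, the sequence $\int_{p_n}G-\int_o^{\gamma_no}G$ is bounded.
\end{lemm}

\begin{proof}
Pass to a subsequence such that $\gamma_n^{\pm1}o\to\xi^\pm\in\Lambda$. Choose a bounded open set $O\subset\tM$ which projects into $K$ and meets a geodesic with both ends in $\Lambda$. These ends have disjoint closed disk neighborhoods $B^\pm$ in $\partial\tM$ such that every geodesic from $B^-$ to $B^+$ meets $O$. By minimality, there are $\phi_\pm\in\Gamma$ with $\phi_\pm\xi^\pm$ in the interior of $B^\pm$.

The elements $\psi_n=\phi_+\gamma_n\phi_-^{-1}$ satisfy $\psi_n^{\pm1}o\to\phi_\pm\xi^\pm$. By the convergence property, $\psi_n^{\pm1}B^\pm\subset B^\pm$ for large $n$. By Brouwer's theorem, $\psi_n$ then fixes a point in each disk. It therefore acts by translation on a geodesic through some $z_n\in O$, and the translation is nontrivial for large $n$ since $|\psi_n|\to\infty$. Let $p_n$ be the periodic orbit defined by $[z_n,\psi_nz_n]$. Then $\int_{p_n}G$ is the integral of $G$ from $\phi_+^{-1}z_n$ to $\gamma_n\phi_-^{-1}z_n$, and Lemma~\ref{lem:dist} applies with $\tL=\phi_+^{-1}\overline O\cup\phi_-^{-1}\overline O$.
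\end{proof}

\section{Three pressures at infinity}\label{sec:def}

The definitions below are those of~\cite[Sections 3 and 4]{GST}. We agree that $\inf\emptyset=+\infty$ and $\sup\emptyset=\log0=-\infty$.

\subsection{Critical exponents}

For $s\in\mathbb R$ and $E\subset\Gamma$, set
\[
w_s(\gamma)=\exp\int_o^{\gamma o}(F-s),\qquad
\delta_E(F)=\inf\Bigl\{s\in\mathbb R:\sum_{\gamma\in E}w_s(\gamma)<\infty\Bigr\}.
\]
By Lemma~\ref{lem:dist}, this exponent does not depend on $o$. The lower bound on the curvature gives $\delta_\Gamma(0)<\infty$, by volume comparison.

Let $\tK\subset\tM$ be compact. An \emph{excursion} out of $\Gamma\tK$ is a geodesic segment, possibly reduced to a point, which meets $\Gamma\tK$ exactly at its endpoints. Let $\Gamma_{\tK}$ be the set of $\gamma\in\Gamma$ such that some excursion goes from $\tK$ to $\gamma\tK$. The \emph{geometric pressure at infinity} is
\[
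\delta_\Gamma^\infty(F)=\inf_{\tK}\delta_{\Gamma_{\tK}}(F).
\]

\subsection{Invariant measures and periodic orbits}

Let $\calM^F$ be the set of invariant probability measures on $T^1M$ for which the negative part of $F$ is integrable, and let $h(\mu)$ be the entropy of $\mu$ for $g^1$. Fix $c>0$. For $K$ admissible, let $\calP_K(T)$ be the set of periodic orbits meeting $T^1K$ whose length is in $(T-c,T]$. (On an orbifold they may be counted with multiplicities as in~\cite{PPS}, which changes nothing below.) For $\alpha>0$, put
\begin{align*}
\Pvar(F;K,\alpha)&=\sup\Bigl\{h(\mu)+\int F\dd\mu\;:\;\mu\in\calM^F,\ \mu(T^1K)\le\alpha\Bigr\},\\
\PGur(F;K,\alpha)&=\limsup_{T\to\infty}\frac1T\log\sum_{p\in\calP_K(T),\ \mu_p(T^1K)<\alpha}e^{\int_pF}.
\end{align*}
Dropping the conditions that involve $\alpha$ gives $\Pvar(F)$ and $\PGur(F)$. Theorem~\ref{th:PPS} holds for every admissible $K$ and every $c$. The \emph{variational} and \emph{Gurevič pressures at infinity} are
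\[
P_\bullet^\infty(F)=\inf_{K\text{ admissible}}\ \inf_{\alpha>0}P_\bullet(F;K,\alpha),\qquad\bullet\in\{\mathrm{var},\mathrm{Gur}\}.
\]
Since $\Pvar(F;K,\alpha)$ is nonincreasing in $K$, allowing all compact sets would not change $\Pvar^\infty(F)$. By a diagonal argument, it is also the supremum of $\limsup_n(h(\mu_n)+\int F\dd\mu_n)$ over the sequences in $\calM^F$ that tend vaguely to $0$.

\section{Wells compute the geometric pressure at infinity}\label{sec:key}

In this section we prove the following statement, with no finiteness assumption.

\begin{prop}\label{prop:geom}
For every potential $F$, we have $\delta_\Gamma^\infty(F)=P^*(F)$.
\end{prop}

One inequality holds because excursions do not see a well. The other one comes from the next lemma. For $\tK$ compact and $r>0$, let $S_r$ be the finite set of $\sigma\in\Gamma$ with $d(\tK,\sigma\tK)\le r$, and set
\[
U_r(s)=\sum_{\sigma\in S_r}w_s(\sigma),\qquad V(s)=\sum_{\eta\in\Gamma_{\tK}}w_s(\eta).
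\]

\begin{lemm}\label{lem:key}
Assume that $o\in\tK$ and $s>\delta_{\Gamma_{\tK}}(F)$. Let $r>0$ and $\lambda\ge0$, and let $A$ be a well with $A\ge\lambda$ on $T^1K_r$. Then
\begin{equation}\label{eq:key}
\sum_{\gamma\in\Gamma}e^{\int_o^{\gamma o}(F-A-s)}\le C\,U_r(s)\sum_{n\ge0}\Bigl(C^2e^{-\lambda r}\,U_r(s)V(s)\Bigr)^n,
\end{equation}
where $C$ depends only on $F$, $\tK$ and an upper bound for $|s|$.
\end{lemm}

\begin{proof}
Let $\gamma\in\Gamma$. We cut $[o,\gamma o]$, starting from $x_0=o$. As long as $d(x_{i-1},\gamma o)\ge r$, let $z_i$ be the point of $[x_{i-1},\gamma o]$ at distance $r$ from $x_{i-1}$, and define
\[
y_i=\text{the last point of }[x_{i-1},z_i]\text{ in }\Gamma\tK,\qquad
x_i=\text{the first point of }[z_i,\gamma o]\text{ in }\Gamma\tK.
\]
These points exist because $\Gamma\tK$ is closed and contains $x_{i-1}$ and $\gamma o$. The process stops at some $n\ge0$ with $d(x_n,\gamma o)<r$. The list
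\[
x_0,\ y_1,\ x_1,\ \dots,\ y_n,\ x_n,\ \gamma o
\]
divides $[o,\gamma o]$ into $n+1$ segments of length at most $r$, which alternate with the $n$ excursions $[y_i,x_i]$.

For each entry of the list, choose $\phi\in\Gamma$ such that this entry lies in $\phi\tK$. Take $\phi=\mathrm{id}$ for the first entry and $\phi=\gamma$ for the last. The quotients $\phi^{-1}\phi'$ of consecutive choices give a factorization
\[
\gamma=\sigma_1\eta_1\cdots\sigma_n\eta_n\sigma_{n+1},\qquad\sigma_i\in S_r,\quad\eta_i\in\Gamma_{\tK}.
\]
Apply Lemma~\ref{lem:dist}, with $\tL=\tK$ and the potentials $F$ and $1$, to each of the $2n+1$ segments. We get
\[
w_s(\gamma)\le C^{2n+1}\,w_s(\sigma_1)w_s(\eta_1)\cdots w_s(\sigma_n)w_s(\eta_n)w_s(\sigma_{n+1}),
\]
with $C$ as in the statement. On the other hand, the $n$ segments $[x_{i-1},z_i]$ have length $r$, do not overlap, and project into $K_r$. Hence $\int_o^{\gamma o}A\ge n\lambda r$. Since the word $(\sigma_1,\eta_1,\dots,\sigma_{n+1})$ determines $\gamma$, summing over all words yields~\eqref{eq:key}.
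\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
Let $A$ be a well, and $\tK$ any compact set such that $A$ vanishes outside $T^1K$. The integral of $A$ along an excursion out of $\Gamma\tK$ is zero, so Lemma~\ref{lem:dist} gives
\begin{equation}\label{eq:blind}
\sup_{\gamma\in\Gamma_{\tK}}\int_o^{\gamma o}A<\infty.
\end{equation}
Therefore
\begin{equation}\label{eq:easy}
\delta_{\Gamma_{\tK}}(F)=\delta_{\Gamma_{\tK}}(F-A)\le\delta_\Gamma(F-A),
\end{equation}
and $\delta_\Gamma^\infty(F)\le P^*(F)$.

Conversely, let $s>\delta_\Gamma^\infty(F)$ be a real number. Choose $\tK$ with $\delta_{\Gamma_{\tK}}(F)<s$, and take the origin $o$ in $\tK$. Apply Lemma~\ref{lem:key} with $r=1$ and $A=\lambda\chi_{K_1}$. The numbers $C$, $U_1(s)$ and $V(s)$ are finite and independent of $\lambda$. For large $\lambda$, the right hand side of~\eqref{eq:key} thus converges, and $P^*(F)\le\delta_\Gamma(F-A)\le s$.
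\end{proof}

\section{Wells compute the variational and Gurevič pressures at infinity}\label{sec:other}

Theorem~\ref{th:main} follows from Proposition~\ref{prop:geom} and the next result.

\begin{prop}\label{prop:other}
For every potential $F$, we have $\Pvar^\infty(F)=\PGur^\infty(F)=P^*(F)$.
\end{prop}

\subsection{Finite pressure}\label{sec:finite}

Assume that $\delta_\Gamma(F)<+\infty$. Then Theorem~\ref{th:PPS} applies to $F-A$ for every well $A$, and $\calM^{F-A}=\calM^F$. We treat both cases $\bullet\in\{\mathrm{var},\mathrm{Gur}\}$ together.

Let $A$ be a well, and choose an admissible $K$ such that $A$ vanishes outside $T^1K$. A probability measure with $\mu(T^1K)\le\alpha$ satisfies $\int A\dd\mu\le\alpha\max A$. In particular, the orbits counted in $\PGur(F;K,\alpha)$ satisfy $\int_pA\le T\alpha\max A$. In both cases we obtain
\[
P_\bullet(F;K,\alpha)\le P_\bullet(F-A)+\alpha\max A=\delta_\Gamma(F-A)+\alpha\max A.
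\]
Letting $\alpha\to0$ and taking the infimum over $A$ gives $P_\bullet^\infty(F)\le P^*(F)$.

Conversely, fix an admissible $K$ and $\alpha>0$, and let $A=\lambda\chi_K$ with $\lambda>0$. Split the measures in the supremum defining $\Pvar(F-A)$, or the orbits in the sum defining $\PGur(F-A)$, into two classes. For those that give mass less than $\alpha$ to $T^1K$, use $F-A\le F$. The others satisfy $\int A\dd\mu\ge\lambda\alpha$, respectively $\int_pA\ge\lambda\alpha(T-c)$. Hence
\[
P^*(F)\le\delta_\Gamma(F-A)=P_\bullet(F-A)\le\max\bigl(P_\bullet(F;K,\alpha),\ \delta_\Gamma(F)-\lambda\alpha\bigr).
\]
Letting $\lambda\to\infty$ gives $P^*(F)\le P_\bullet(F;K,\alpha)$. Thus $P^*(F)\le P_\bullet^\infty(F)$.

\subsection{Infinite pressure}

Assume now that $\delta_\Gamma(F)=+\infty$. Wells are bounded, so $P^*(F)=+\infty$. Fix an admissible $K$ and $\alpha>0$. We have to show that $\Pvar(F;K,\alpha)=\PGur(F;K,\alpha)=+\infty$.

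Let $\tL$ be a compact set with image $K_1$. By Proposition~\ref{prop:geom}, $\delta_{\Gamma_{\tL}}(F)=+\infty$. For each $n$, there is therefore $\gamma_n\in\Gamma_{\tL}$ with
\[
|\gamma_n|\ge n\qquad\text{and}\qquad\int_o^{\gamma_no}F\ge n|\gamma_n|,
\]
since otherwise $\delta_{\Gamma_{\tL}}(F)\le n+\delta_\Gamma(0)<\infty$. By~\eqref{eq:blind}, the integrals $\int_o^{\gamma_no}\chi_K$ are bounded. Let $p_n$ be the periodic orbits meeting $T^1K$ given by Lemma~\ref{lem:closing}. Taking $G=1$, $G=\chi_K$ and $G=F$ in that lemma, we find
\[
\ell(p_n)\to\infty,\qquad\mu_{p_n}(T^1K)\to0,\qquad\int F\dd\mu_{p_n}\to+\infty.
\]
For large $n$, the measure $\mu_{p_n}$ appears in the supremum defining $\Pvar(F;K,\alpha)$, and the term $e^{\int_{p_n}F}$ appears in the sum defining $\PGur(F;K,\alpha)$ at $T=\ell(p_n)$. Both quantities are thus infinite. This completes the proofs of Proposition~\ref{prop:other} and Theorem~\ref{th:main}.\qed

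\section{Escape of mass and strong positive recurrence}\label{sec:cons}

So far Lemma~\ref{lem:key} was only used with $r=1$. Taking $r$ large gives two further results of~\cite{GST}. We write $\delta=\delta_\Gamma(F)$ and $\delta^\infty=\delta_\Gamma^\infty(F)$, and denote by $D$ the diameter of $\tK$.

\begin{theo}[{\cite[Theorem 1.3]{GST}}]
If $\mu_n\in\calM^F$ converges vaguely to a measure $\mu$ of mass $m$, then, with the convention $0\cdot(\pm\infty)=0$,
\[
\limsup_{n\to\infty}\Bigl(h(\mu_n)+\int F\dd\mu_n\Bigr)\le(1-m)\delta^\infty+m\delta.
\]
\end{theo}

\begin{proof}
If $\delta=+\infty$, then $\delta^\infty=+\infty$ and there is nothing to prove. If $\delta^\infty=\delta<+\infty$, apply Theorem~\ref{th:PPS}. Otherwise, take $s\in(\delta^\infty,\delta)$, a compact set $\tK$ with $\delta_{\Gamma_{\tK}}(F)<s$, an origin $o\in\tK$, and $\lambda>\lambda'>\delta-s$. Since $|\sigma|\le r+2D$ on $S_r$, we have
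\[
U_r(s)\le e^{\lambda'(r+2D)}\sum_{\gamma\in\Gamma}w_{s+\lambda'}(\gamma),
\]
and the last series converges. So $e^{-\lambda r}U_r(s)\to0$ as $r\to\infty$. By Lemma~\ref{lem:key}, the well $A=\lambda\chi_{K_r}$ satisfies $\delta_\Gamma(F-A)\le s$ for large $r$. Theorem~\ref{th:PPS} gives $h(\mu_n)+\int F\dd\mu_n\le s+\int A\dd\mu_n$, and the right hand side tends to $s+\int A\dd\mu\le s+\lambda m$. Let $\lambda\to\delta-s$, and then $s\to\delta^\infty$.
\end{proof}

The potential $F$ is \emph{strongly positively recurrent} when $\delta^\infty<\delta$. We use the criterion of Pit and Schapira~\cite[Theorem 1.4]{PS}, in the form recalled in~\cite[Theorem 7.3]{GST}: if $\delta$ is finite, if $\sum_\Gamma w_\delta(\gamma)=\infty$, and if $\sum_{\Gamma_{\tK}}|\gamma|w_\delta(\gamma)<\infty$ for some compact set $\tK$ with admissible image, then the Gibbs measure of $F$ constructed in~\cite{PPS} is finite. In~\cite{GST}, the divergence is obtained from Patterson--Sullivan measures. Here it follows from the geometric series; see~\cite{Ya,CTW} for related counting arguments.

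\begin{theo}[{\cite[Theorem 1.4]{GST}}]
If $F$ is strongly positively recurrent, then $\sum_\Gamma w_\delta(\gamma)=\infty$ and the Gibbs measure of $F$ is finite.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:geom}, $\delta$ is finite and $\delta_\Gamma(F-A)<\delta$ for some well $A$. By~\eqref{eq:easy}, a large ball $\tK$ around $o$ has admissible image and satisfies $\delta_{\Gamma_{\tK}}(F)<\delta$. Hence $\sum_{\Gamma_{\tK}}|\gamma|w_\delta(\gamma)<\infty$, and only the divergence remains to be proved.

Use Lemma~\ref{lem:key} with the zero well and $\lambda=0$, and with a constant $C$ valid for $|s-\delta|\le1$. In its proof, $r\le d(x_{i-1},x_i)\le|\sigma_i|+|\eta_i|+4D$ for $1\le i\le n$. The product $U_r(s)V(s)$ in~\eqref{eq:key} may therefore be replaced by
\[
Z_r(s)=\sum_{\substack{\sigma\in S_r,\ \eta\in\Gamma_{\tK}\\|\sigma|+|\eta|\ge r-4D}}w_s(\sigma)w_s(\eta).
\]
Suppose that $\sum_\Gamma w_\delta(\gamma)<\infty$. Then $Z_r(\delta)$ is bounded by a tail of a convergent double series, so $C^2Z_r(\delta)<1$ for some $r$. The function $Z_r$ is finite on $(\delta_{\Gamma_{\tK}}(F),+\infty)$, hence continuous there by dominated convergence. Thus $C^2Z_r(s)<1$ for some $s<\delta$ close to $\delta$. It follows that $\sum_\Gamma w_s(\gamma)<\infty$, which contradicts the definition of $\delta$.
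\end{proof}

\end{document}
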